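\documentclass[11pt]{article}

\usepackage{amsmath}
\usepackage{amsthm}
\usepackage{amssymb}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}[theorem]{Lemma}

\def\P{{\mathbb P}}
\def\R{{\mathbb R}}
\def\A{{\mathcal A}}
\def\cH{{\mathcal H}}
\def\cS{{\mathcal S}}
\def\eps{\varepsilon}

\begin{document}

\title{Almost all abstract order types contain every fixed pattern}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Abstract order types are the pseudoline analogues of planar point sets in general position. Goaoc and Welzl asked whether those that avoid a fixed pattern always form a vanishing proportion of all abstract order types of size $n$. We prove that they do: for every $\eta>0$ the proportion is eventually at most $\exp(-n^{1-\eta})$. We deduce this from our main result, by which a uniformly random arrangement of $n$ pseudolines contains, with high probability, $n^{1-\eta}$ disjoint copies of any fixed arrangement.
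\end{abstract}

\section{Introduction}

An {\sl arrangement} of $n$ pseudolines consists of the graphs of $n$ piecewise linear functions on $[0,1]$, such that any two meet in exactly one point, where they cross, and no three have a common point. We call the curves {\sl lines} and number them $1,\dots,n$ from bottom to top at their left ends. Two arrangements are identified if every line meets the others in the same order in both, and $\A_n$ denotes the resulting finite set. Any $k$ lines of $A\in\A_n$, renumbered increasingly, form some $P\in\A_k$; we call them a {\sl copy} of $P$.

The dual objects are the {\sl abstract order types}, that is, the acyclic uniform oriented matroids of rank 3, or CC systems \cite{kn}. Such an object assigns an orientation to every triple of its points, and it is {\sl realizable} if these are the orientations of a point set in the plane. It {\sl contains} $\tau$ if its restriction to some subset is isomorphic to $\tau$. Goaoc and Welzl \cite[Section 1.4]{gw} were looking for a manageable class between the realizable and the abstract order types, defined by forbidden patterns. This led them to the following question, which they posed for both kinds of order types.

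\medskip
{\bf Question.} Fix an abstract order type $\tau$. Does the proportion of abstract order types of size $n$ that do not contain $\tau$ tend to zero as $n\to\infty$?
\medskip

They list the patterns for which the answer was known to be yes: points in convex position (by the Erd\H os--Szekeres theorem), a triangle with one interior point, and a triangle with a convex chain over one edge, the last being a result of their own. We know of no further cases in the literature.

More is known for other distributions. B\'ar\'any, Marckert and Reitzner \cite[Theorem 3]{bmr} showed that a uniform sample from a convex body contains any fixed realizable order type with high probability; see also \cite{hkss}. Angel, Gorin and Holroyd \cite{agh} proved that a uniformly random sorting network contains any fixed pattern, except with probability $e^{-\Omega(n)}$. In their model an arrangement is weighted by the number of ways to sweep it, and the proof uses the Edelman--Greene bijection and the hook formula. Their result does not transfer to the uniform distribution on $\A_n$. For this set no product formula is known, and the published estimates \cite{kn,fv,cdfs} for $|\A_n|=2^{\Theta(n^2)}$ differ by a factor $2^{\Theta(n^2)}$.

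Our main result is a pattern theorem for the uniform distribution.

\begin{theorem}\label{th:arr}
Fix $k\ge2$, $P\in\A_k$ and $0<\eta<1$, and let $A$ be uniformly distributed on $\A_n$. Then, for all large $n$,
\[
\P\bigl(A \mbox{ \rm contains at least } n^{1-\eta} \mbox{ \rm pairwise disjoint copies of } P\bigr)\ \ge\ 1-\exp(-n^{1-\eta}).
\]
\end{theorem}

It answers the Question for every $\tau$, realizable or not.

\begin{theorem}\label{th:ot}
Fix an abstract order type $\tau$ and $0<\eta<1$. For all large $n$, the proportion of abstract order types of size $n$ that do not contain $\tau$ is at most $\exp(-n^{1-\eta})$. This holds for labeled and for unlabeled order types.
\end{theorem}

So a class of abstract order types that is closed under deleting points either contains all of them or contains almost none.

The proof looks for the pattern in many small places, as does the local argument of \cite{bmr}. There the convex body is cut into small squares, each of which shows the desired pattern with positive probability, almost independently of the others. We work with {\sl windows}, short arcs that cross a bounded number of lines. In place of independence we use an operation that removes the mutual crossings of the lines in a window and puts them back in any prescribed pattern. The difficulty is that this operation can have many preimages, because two lines that run side by side for a long time could have crossed in many places. Such pairs loosely resemble the close pairs in the first moment argument of \cite{bmr}. There are few of them, so most windows that meet them come in long parallel runs, and the freedom to spread the new crossings along a run makes up for the loss. The main work is to find $k$ lines for which gain and loss have nearly the same order of magnitude.

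For two lines the operation is the flip of Pilaud and Pocchiola \cite{pp}, which is also the flip in the subword complexes of Knutson and Miller \cite{km}. Proving that a pattern occurs by counting ways to insert it goes back to Kesten \cite{ke}. Our use of Davenport--Schinzel sequences follows their use for zones of arrangements in \cite{egp}.

\smallskip
Two problems are left open. The operation does not preserve realizability, so we prove nothing about the version of the Question in which only realizable order types are counted. We also expect that our bound is not the true one. The following is the analogue of a conjecture made in \cite{agh} for sorting networks.

\medskip
{\bf Conjecture.} For every $P$ there is $c>0$ such that, for large $n$, at most $e^{-cn^2}|\A_n|$ arrangements in $\A_n$ contain no copy of $P$.

\section{Proof of Theorem \ref{th:arr}}

Let $h(A)$ be the least size of a set of lines that meets every copy of $P$ in $A$. The lines of a maximal system of disjoint copies form such a set, so $A$ has at least $h(A)/k$ disjoint copies. As $\eta$ is arbitrary, it suffices to prove that for large $n$
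\begin{equation}\label{eq:goal}
\P\bigl(h(A)\le n^{1-\eta}\bigr)\le\exp(-n^{1-\eta}).
\end{equation}
We bound $h(A)$ from below by counting copies of a special kind.

The crossings cut each line into $n$ {\sl edges}, and the lines cut the strip $[0,1]\times\R$ into {\sl faces}. We use the following standard facts freely, see \cite{fg}. The orders in which the lines meet determine this subdivision. A face is determined by the set of lines below it, and it has at most one edge on each line. Monotonicity is inessential: $n$ arcs that join the two sides of the strip, cross pairwise exactly once and have no triple point can be deformed into an arrangement.

A {\sl window} of {\sl width} $r\ge2$ is a sequence $W$ of edges $e_1,\dots,e_r$ such that, for each $i<r$, the face just above $e_i$ is the face just below $e_{i+1}$. We draw $W$ as an arc that crosses $e_1,\dots,e_r$ upwards and meets nothing else. The lines $a_1,\dots,a_r$ containing these edges are distinct. They are the {\sl lines of} $W$, and all other lines are {\sl outer}. The arc lies in one face of the arrangement of the outer lines, which we call the {\sl cell} of $W$.

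A constant $F$ will be fixed later. The window is {\sl small} if at most $F-r$ outer lines bound its cell. In that case the faces between $e_1$ and $e_r$ have at most $F$ edges each, and every {\sl subwindow} $e_p,\dots,e_q$ is small too. It follows that an edge, or a window, is part of at most $rF^r$ small windows of width $r$. Let $Y(A)$ be the number of small windows of width $k$ whose lines are a copy of $P$. Each of them uses an edge on one of $h(A)$ lines, so
\begin{equation}\label{eq:first}
Y(A)\le kF^k\,n\,h(A).
\end{equation}
We shall contradict \eqref{eq:first} by showing that $Y$ is almost $n^2$ on average over a set of arrangements on which $h$ is small.

\medskip
Some geometry is needed first. A window of width 2 is a {\sl contact}, and $L(b,c)$ denotes the number of contacts whose lines are $b$ and $c$, in either order. An edge of $b$ belongs to at most one of these, so $L(b,c)\le n$. The zone theorem for pseudolines (\cite{bepy}, see also \cite{egp,fg}) gives an absolute constant $Z$ such that the faces with an edge on a given line have at most $Zn$ edges in total. Write $|f|$ for the number of edges of the face $f$. Summing over all lines, we get
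\begin{equation}\label{eq:zone}
\sum_{\{b,c\}}L(b,c)\le\sum_f|f|^2\le Zn^2 .
\end{equation}

Take two places where $b$ and $c$ are joined, each being a contact or the crossing $b\cap c$. The two joins and the parts of $b$ and $c$ between them form a closed curve. A third line avoids the joins and meets this curve an even number of times. Therefore
\begin{equation}\label{eq:parity}
\mbox{a third line crosses $b$ between the two places if and only if it crosses $c$ there.}
\end{equation}

Let $x$ be a point on a line of $W$. Its {\sl distance} $d(W,x)$ is the number of outer lines separating $x$ from $W$. This is also the number of outer lines crossed on the way from $W$ to $x$ along that line. Passing from $W$ to a subwindow increases distances by at most the width of $W$. The crossing of two lines of $W$ has a well-defined {\sl side}: on both lines it lies to the right of $W$ if the line with the smaller number is the lower one in $W$, and to the left otherwise.

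Two distinct windows are {\sl parallel} if they have the same lines in the same order. They then share no edge, and no crossing of two of their lines lies between them. They come in the same left-to-right order on all their lines, because two parallel contacts are disjoint cross-cuts of the region between their two lines on one side of the crossing. The distance of two parallel windows is the number of outer lines separating them. The windows parallel to $W$ on one side of it have distinct positive distances from $W$.

We now describe the operation. Let $X$ be a set of $r$ lines of $A$, let $Q\in\A_r$, and put $q=\binom r2$. Read the crossings of $Q$ from left to right, and suppose that the $i$th one exchanges the lines in positions $s_i$ and $s_i+1$ from the bottom. Let $W_1,\dots,W_q$ be windows with line set $X$, any two of them equal or parallel, drawn as disjoint arcs and listed from left to right.

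First {\sl open} every crossing between two lines of $X$, that is, replace it by two disjoint arcs, one above the other. This turns $X$ into $r$ disjoint curves, its {\sl levels}. Every window with line set $X$ crosses the levels in order, from the lowest to the highest. Next, for each $i$, take a thin rectangle around the piece of $W_i$ between levels $s_i$ and $s_i+1$, and replace its two sides on these levels by its diagonals. Number the new curves by their left ends. We call this {\sl resplicing} $X$, or a {\sl flip} if $r=2$.

\begin{lemma}\label{lem:splice}
{\rm (i)} Resplicing gives an arrangement $A'$ in which $X$ is a copy of $Q$, and $h(A')\le h(A)+r$.

{\rm (ii)} Let $W$ be a window of $A$ with a subwindow $W_X$ whose line set is $X$, and let $W$ be drawn disjoint from the arcs $W_i$. Then its arc is a window $W'$ of $A'$ with the same set of lines and the same cell.

{\rm (iii)} In this situation $(A,W)$ is determined by $(A',W')$, the set $X$, the arrangement formed by $X$ in $A$, and the side and the distance from $W_X$ of each crossing of $X$ in $A$.
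\end{lemma}

\noindent{\bf Proof.} The new curves follow the levels and change level according to $s_1,\dots,s_q$, so they reverse their order. Hence the $n$ curves have the same ends as before, and any two of them cross at least once. The total number of crossings is still $\binom n2$, so any two cross exactly once. The curves of $X$ meet each other as in $Q$, and the other lines are untouched. This proves (i). Nothing changes near the arc of $W$, and its outer lines are untouched, which proves (ii).

For (iii), note that opening $X$ gives the same figure in $A$ and in $A'$. Walk from $W_X$ along a level to a former crossing $v$. The number of outer lines of $W_X$ crossed on the way is $d(W_X,v)$. Indeed, the walk changes lines only at former crossings, and the side and distance of such a crossing are the same on both of its lines. So the given sides and distances locate the former crossings among the crossings of the levels with the other lines. The arrangement formed by $X$ tells us which levels they join and in which order they occur. This determines the order of the crossings along every line of $A$.

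Finally, the sides give the order of $X$ in $W$. The positions of the remaining lines of $W$, and the set of outer lines below $W$, are the same as for $W'$. So $W$ is determined too. \hfill$\Box$

\medskip
Two estimates hold in every arrangement. They are proved at the end of this section.

\begin{lemma}\label{lem:many}
For every $r\ge2$ there is $F$ such that, for large $n$, every $A\in\A_n$ has at least $n^2/2$ small windows of width $r$.
\end{lemma}

\begin{lemma}\label{lem:runs}
Given $r\ge 2$ and $F$, there is $C$ with the following property. Let $A\in\A_n$, let $T$ and $t$ be positive integers, and consider the small windows of width $r$ in which any two consecutive lines have at least $T$ contacts. All but at most $Ctn^2/T$ of them have, on each side, at least $t$ parallel windows within distance $T$.
\end{lemma}

We now fix the parameters. Put $K=\binom k2$, and choose $\eps>0$ and an integer $m$ with
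\[
\eps K<\eta,\qquad m\eps>1 .
\]
Let $F$ be given by Lemma \ref{lem:many} for the width $2k^m$.

Suppose that \eqref{eq:goal} fails for infinitely many $n$; from now on we consider only these. Write $\cH_j=\{A\in\A_n: h(A)\le j\}$ and $g=\lceil\ln n\rceil$. Start at $j=\lfloor n^{1-\eta}\rfloor$ and increase $j$ in steps of $g$. The size of $\cH_j$ starts above $\exp(-n^{1-\eta})|\A_n|$, so it cannot grow by a factor greater than $e$ in each of the first $\lfloor n^{1-\eta}\rfloor+1$ steps. Hence there is $j=j(n)$ such that, with $N=|\cH_j|>0$,
\begin{equation}\label{eq:stable}
|\cH_{j+g}|\le eN\qquad\mbox{and}\qquad j+g\le n^{1-\eta+o(1)} .
\end{equation}

A {\sl family of width} $r$ is a sequence of sets $\cS=\cS_n$, with $n$ running through an infinite subsequence. The members of $\cS$ are pairs $(A,W)$, where $W$ is a small window of width $r$ in $A\in\A_n$, and we require
\[
|\cS|\ge n^{2-o(1)}N\qquad\mbox{and}\qquad h(A)\le j+O(1).
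\]
Here and below, error terms are uniform over the members of $\cS$. For large $n$ all arrangements occurring in $\cS$ lie in $\cH_{j+g}$, so there are at most $eN$ of them. If we replace each window by its subwindow at fixed positions we get a family again, since this map has bounded fibres.

We may also split $\cS$ into $n^{o(1)}$ classes and keep the largest, and we may pass to a further subsequence. In this way any family can be {\sl normalized} to have the following properties. The relative order of the numbers $a_1,\dots,a_r$ is the same for all members. Moreover, each of the quantities $L(a_i,a_{i+1})$ and $1+d(W,a_i\cap a_{i'})$ equals $n^{\alpha+o(1)}$, where the {\sl exponent} $\alpha\in[0,1]$ depends only on the quantity considered.

For $\beta\ge0$, call a family {\sl $\beta$-thick} if any two consecutive lines of its windows have at least $n^{\beta-o(1)}$ contacts. Every family is $0$-thick, and no family is $\beta$-thick with $\beta>1$. We use Lemma \ref{lem:runs} in the following form.

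\medskip
{\bf (R)} {\sl Suppose that the subwindows of $\cS$ at some fixed positions form a $\beta$-thick family. After discarding at most half of $\cS$, each of these subwindows has, on each side, at least $n^{\beta-o(1)}$ parallel windows within distance $n^\beta$. Here the subwindow itself is counted on both sides.}
\medskip

For $\beta=0$ there is nothing to prove. For $\beta>0$, write $|\cS|\ge n^2N/y$ with $1\le y\le n^{o(1)}$. Take an integer $T=n^{\beta-o(1)}$ that exceeds neither $n^\beta$ nor any of the contact numbers in question, and let $t=\lfloor T/(y\ln n)\rfloor$. By Lemma \ref{lem:runs} and \eqref{eq:stable}, only $O(Ntn^2/T)=o(|\cS|)$ members have to be discarded. This proves (R).

\medskip
{\bf Remark.} By (R), a $\beta$-thick window offers about $n^\beta$ places for each new crossing. By Lemma \ref{lem:splice}(iii), each old crossing costs a factor equal to its distance from the window. We therefore want these distances to be not much larger than $n^\beta$, and the next lemma is designed to achieve this.

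\begin{lemma}\label{lem:dich}
Let $r\ge2$, and suppose that there is a $\beta$-thick family of width $kr$. Then at least one of the following exists:

{\rm (a)} a $(\beta+\eps)$-thick family of width $r$;

{\rm (b)} a $\beta$-thick family of width $k$ in which $d(W,v)\le n^{\beta+\eps+o(1)}$ for every crossing $v$ of two lines of $W$.
\end{lemma}

We complete the proof of the theorem before proving the lemmas. By Lemma \ref{lem:many}, the small windows of width $2k^m$ in the arrangements of $\cH_j$ form a $0$-thick family. Apply Lemma \ref{lem:dich} repeatedly. If (a) occurred $m$ times, we would get an $m\eps$-thick family, which is impossible. So for some $\beta$ there is a family $\cS$ as in (b).

By (R) we may assume that for every $(A,W)\in\cS$ there are $t\ge n^{\beta-o(1)}$ parallel windows to the right of $W$, counting $W$ itself. Choose $K$ of them, with repetitions allowed, and draw them as disjoint arcs to the right of the arc of $W$. Resplice the lines of $W$ there into a copy of $P$. We obtain a pair $(A',W')$ with $h(A')\le j+O(1)$, in which $W'$ is a small window whose lines are a copy of $P$.

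There are at least $t^K/K!$ choices. Different choices give different pairs $(A',W')$, since the distances of the new crossings from $W'$ are the distances of the chosen windows from $W$. By Lemma \ref{lem:splice}(iii) and (b), each pair $(A',W')$ arises from at most $n^{(\beta+\eps)K+o(1)}$ members of $\cS$. Consequently
\[
\sum_{A'\in\cH_{j+g}}Y(A')\ \ge\ |\cS|\,\frac{n^{\beta K-o(1)}}{n^{(\beta+\eps)K+o(1)}}\ \ge\ N n^{2-\eps K-o(1)} .
\]
By \eqref{eq:first} and \eqref{eq:stable}, the same sum is at most $Nn^{2-\eta+o(1)}$. This contradicts $\eps K<\eta$, and Theorem \ref{th:arr} follows. \hfill$\Box$

\medskip
We turn to the three postponed proofs.

\medskip
\noindent{\bf Proof of Lemma \ref{lem:many}.} Let $E_0$ consist of the edges of the top face and of all faces with more than $M$ edges. By \eqref{eq:zone}, $|E_0|\le n+Zn^2/M$. Let $E_{i+1}$ be the set of edges of those faces that have an edge in $E_i$. There are at most $2|E_i|$ such faces, so the Cauchy--Schwarz inequality and \eqref{eq:zone} give
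\[
\frac{|E_{i+1}|}{n^2}\le\left(2Z\,\frac{|E_i|}{n^2}\right)^{1/2}.
\]
Choose $M=M(r)$ so large that $|E_{2^r}|\le n^2/2$ for large $n$.

Let $e$ be one of the at least $n^2/2$ edges outside $E_{2^r}$. Any face reached from the face above $e$ by crossing at most $2^r$ edges has at most $M$ edges and is not the top face. Every face other than the top one has an edge above it, so $e$ is the first edge of some window of width $r$. The lines of this window cut its cell into at most $2^r$ faces, each of which can be reached in the way just described. So at most $2^rM$ lines bound the cell, and $F=2^rM+r$ works. \hfill$\Box$

\medskip
\noindent{\bf Proof of Lemma \ref{lem:runs}.} A small window shares an edge with a bounded number of other small windows of width $r$. We can therefore split the windows under consideration into a bounded number of classes with two properties: windows in one class share no edge, and for each $i$ the truth of $a_i<a_{i+1}$ is the same throughout the class. It suffices to treat one class.

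We begin with an observation on contacts. Suppose that four edge-disjoint contacts with upper line $c$ occur in this order along $c$, and that their lower lines are $b,b',b,b'$ with $b\ne b'$. We claim that $b<c<b'$.

The face of the second contact lies in the quadrilateral bounded by $b$, $c$ and the first and third contacts. So $b'$ enters this quadrilateral, and by \eqref{eq:parity} it crosses $c$ between the first and third contacts. As $b'$ is below $c$ at the second and fourth contacts, this crossing precedes the second one. Thus $b'$ starts above $c$, that is, $b'>c$. In the same way $b$ crosses $c$ after the third contact, so $b<c$. This proves the claim.

Fix a position $i$ and a line $c$, and list the windows of the class with $a_i=c$ in their order along $c$. Say that a sequence {\sl alternates} if it has a subsequence $u,u',u,u'$ with $u\ne u'$. By the claim and the second property of the class, the sequence of the lines $a_{i-1}$ does not alternate. By reflection, neither does the sequence of the lines $a_{i+1}$.

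The sequence of the tuples $(a_1,\dots,a_{i-1})$ does not alternate either. Suppose that it does, and let $l$ be the last position at which the two tuples differ. The four windows have the same lines $a_{l+1},\dots,a_i$, so they come in the same order along $a_{l+1}$ as along $a_i$. Their lines $a_l$ then alternate along $a_{l+1}$, which we have excluded.

A sequence with $s$ distinct entries that does not alternate consists of at most $2s-1$ constant blocks \cite{ds}. Let $p_i$ be the number of distinct tuples $(a_1,\dots,a_i)$ in the class. Let $U$ be the number of ordered pairs of lines with at least $T$ contacts, so that $p_2\le U\le 2Zn^2/T$ by \eqref{eq:zone}. For $2\le i<r$, the tuple $(a_1,\dots,a_{i+1})$ changes along $c=a_i$ only when $(a_1,\dots,a_{i-1})$ or $a_{i+1}$ changes. Summing over $c$ gives
\[
p_{i+1}\le 2p_i+2U ,
\]
and hence $p_r\le4^rU$.

Now list the windows along their top lines $a_r$. By the same bound they fall into at most $2p_r$ blocks in total, each consisting of parallel windows. Cut every line after every $T$th edge, which creates at most $n^2/T$ further blocks. We now have $O(n^2/T)$ blocks, and two windows in one block have distance less than $T$. Only the first $t$ and the last $t$ windows of each block can be exceptional. \hfill$\Box$

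\medskip
\noindent{\bf Proof of Lemma \ref{lem:dich}.} Put $\gamma=\beta+\eps$. In a normalized family, call a crossing $v$ of two lines of the window {\sl near} if the exponent of $1+d(W,v)$ is at most $\gamma$, and {\sl far} otherwise. Consider all normalized $\beta$-thick families of width $kr$, along all subsequences. Call such a family {\sl saturated} if its number of near crossings is the largest that occurs. This number is at most $\binom{kr}2$, so saturated families exist.

Identify the lines of a window with the ranks $1,\dots,kr$ of their numbers. A saturated family then defines a graph $G$ on these ranks, in which two lines are adjacent when their crossing is near. Discarding part of the family as in (R) changes neither saturation nor $G$.

\smallskip
{\sl Flipping a family.} Let $\cS$ be saturated, let $b,c$ be the lines at two fixed consecutive positions, and let $L(b,c)=n^{\lambda+o(1)}$. Choose a side, left or right. Apply (R) to the whole window with the exponent $\beta$, and to its contact of $b$ and $c$ with the exponent $\lambda$. For each $(A,W)\in\cS$, flip $b$ and $c$, in turn, at each of the parallel contacts supplied by (R) on the chosen side. If this is the contact inside $W$, draw it next to $W$ on the chosen side. We show that the resulting pairs $(A',W')$ form a $\beta$-thick family.

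Each member of $\cS$ gives at least $n^{\lambda-o(1)}$ different pairs, because the contacts have different distances. A flip preserves $L(b,c)$: opening the old crossing merges the two contacts next to it, and the new crossing splits one contact into two. The old crossing leaves a contact of $b$ and $c$ in $A'$. Given $(A',W')$, there are thus at most $2L(b,c)$ possibilities for its side and distance. By Lemma \ref{lem:splice}(iii), each pair arises at most $n^{\lambda+o(1)}$ times. Together with parts (i) and (ii) of that lemma, this shows that we have a family.

For thickness, consider the $n^{\beta-o(1)}$ windows parallel to $W$ on the side that was not chosen. Neither the old nor the new crossing of $b$ and $c$ lies between them and $W$, so they are parallel to $W'$ in $A'$. They give $n^{\beta-o(1)}$ contacts for any two consecutive lines of $W'$.

We normalize the new family. Its new crossing has distance at most $n^\lambda$. All other crossings between lines of the window stay where they were and keep their distances. The names $b$ and $c$ are interchanged on the stretch between the old and the new crossing, and nowhere else.

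\smallskip
We deduce three properties of consecutive lines $b,c$ in a saturated family.

\smallskip
(1) {\sl Their crossing is near if and only if $\lambda\le\gamma$.} Suppose that $\lambda>\gamma$. By (R) there are parallel contacts at distance $n^{\lambda-o(1)}$ on both sides. The crossing lies beyond them, so it is far. Suppose now that $\lambda\le\gamma$. If the crossing were far, flipping would give a $\beta$-thick family with one more near crossing, contrary to saturation.

\smallskip
(2) {\sl If their crossing is far, then $b$ and $c$ have the same neighbours in $G$.} By (1), $\lambda>\gamma$. Choose $\gamma'>\gamma$ smaller than $\lambda$ and than the exponents of all far crossings. By (R), applied with $\gamma'$, on each side there is a parallel contact of $b$ and $c$ at a distance between $n^{\gamma'-o(1)}$ and $n^{\gamma'}$. If $a\cap b$ is near, it lies between these two contacts. By \eqref{eq:parity} so does $a\cap c$. Its distance is then at most $n^{\gamma'}$, so it is not far. The same holds with $b$ and $c$ interchanged.

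\smallskip
(3) {\sl If their crossing is near, there is a saturated family with the same graph $G$ in which $b$ and $c$ have changed places in the window, and the other lines have kept theirs.} Flip the crossing to the other side, which exchanges $b$ and $c$ in the window. By (1) the new crossing is near, so the new family is saturated. Every point of the stretch between the old and the new crossing has distance at most $n^{\gamma+o(1)}$.

Let $a$ be a third line of the window. If it crosses one of $b,c$ on this stretch, then by \eqref{eq:parity} it crosses both there. Both crossings are then near, before and after the flip. Otherwise both crossings keep their names and their distances. So $G$ is unchanged.

\smallskip
Divide the $kr$ lines into {\sl parts}, putting two lines in the same part when they have the same neighbours in $G$. Lines in the same part are not adjacent in $G$. By (2), consecutive lines from different parts have a near crossing, and by (3) they can be exchanged. So a bounded number of applications of (3) produces any order of the lines in the window that keeps the order inside each part.

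Suppose that some part has at least $r$ lines, and make them consecutive. Their crossings are far, so by (1) consecutive ones have $\lambda>\gamma$. The subwindows on $r$ of these lines form a family as in (a).

Otherwise there are at least $k$ parts. Choose $k$ of them and take the lowest line of each. These lines can be brought to the lowest $k$ positions in any order. In particular any two of them can be made consecutive, so by (2) they are pairwise adjacent in $G$. Bring them to the lowest $k$ positions and pass to the subwindows there. The family remains $\beta$-thick, and the distances of the crossings grow by at most $kr$. This is a family as in (b). \hfill$\Box$

\section{Proof of Theorem \ref{th:ot}}

We use the standard correspondence between arrangements and abstract order types with a marked extreme point, see \cite[Section 8]{kn} and \cite{fw}. For $A\in\A_n$, define an alternating map $\chi_A$ on the triples of $\{0,1,\dots,n\}$ as follows. Put $\chi_A(0,a,b)=1$ for $1\le a<b\le n$. For $1\le a<b<c\le n$, put $\chi_A(a,b,c)=1$ if line $b$ passes above the crossing of $a$ and $c$, and $-1$ otherwise. Then $\chi_A$ is an abstract order type in which $0$ is an extreme point.

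Conversely, every abstract order type on $n+1$ points has an extreme point. If we give such a point the number $0$ and number the others counterclockwise around it, the order type becomes $\chi_A$ for exactly one $A\in\A_n$.

We may assume that $\tau$ has $k+1\ge3$ points. Choose $P\in\A_k$ such that $\chi_P$ is isomorphic to $\tau$. If a set $X$ of lines of $A$ is a copy of $P$, then $\chi_A$ restricted to $X\cup\{0\}$ is isomorphic to $\tau$. Let $\delta_n$ be the proportion of arrangements in $\A_n$ with no copy of $P$.

Every unlabeled order type of size $n+1$ comes from at least one and at most $n+1$ arrangements. So there are at least $|\A_n|/(n+1)$ of them, and at most $\delta_n|\A_n|$ of them avoid $\tau$. The labeled order types of size $n+1$ with a marked extreme point correspond bijectively to pairs consisting of some $A\in\A_n$ and a labeling of $\{0,\dots,n\}$. Hence the same two bounds hold for labeled order types, each multiplied by $(n+1)!$.

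In both cases the proportion avoiding $\tau$ is at most $(n+1)\delta_n$. By Theorem \ref{th:arr}, applied with $\eta/2$, for large $n$ this is at most
\[
(n+1)\exp(-n^{1-\eta/2})\le\exp\bigl(-(n+1)^{1-\eta}\bigr),
\]
as required. \hfill$\Box$

\end{document}
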